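\documentclass[11pt,a4paper]{article}
\usepackage[DIV=10]{typearea}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{A Simple Recursive Algorithm for the Cycle of Minimum Cost-to-Time Ratio in Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a directed graph with $n$ vertices and $m$ edges, each with a cost and a transit time, we want a cycle that minimizes total cost divided by total transit time.
Bringmann, Hansen, and Krinninger [ICALP'17] solved this problem deterministically in strongly polynomial time $O(m^{3/4}n^{3/2}\log^2 n)$, by applying parametric search to a parallel shortest path algorithm built for the purpose.
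We give a short, self-contained proof of the same theorem.
Our algorithm repeats a single reduction, which preserves the optimal ratio and halves the quantity $m^{1/4}n^{1/2}$.
The only outside tools are sorting and the Bellman-Ford algorithm.
\end{abstract}

\section{Introduction}

The minimum ratio cycle problem asks for a cycle of a directed graph with the least cost per unit of transit time.
If the graph describes the states and transitions of a system, such a cycle is the cheapest way to keep the system running indefinitely.
For this reason the problem appears in settings ranging from ship routing~\cite{DBR67} to quantitative verification~\cite{CIP15}.

With unit transit times, Karp's algorithm solves the problem in time $O(mn)$~\cite{Kar78}.
With arbitrary transit times, one negative cycle test still compares any given number with the optimal ratio.
The difficulty is to get by with few tests, however large the input numbers are.
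Bringmann, Hansen, and Krinninger~\cite{BHK17} achieved a deterministic running time of $O(m^{3/4}n^{3/2}\log^2 n)$, which for sparse graphs improved on a bound of Megiddo from 1983.

\subparagraph{Our results.}
We give a simpler proof of the main theorem of~\cite{BHK17} (Theorem~\ref{thm:main} in Section~\ref{sec:algorithm}).
Our algorithm is deterministic and has the same running time, including the logarithmic factors.

The proof in~\cite{BHK17} passes through several other problems.
It first builds a parallel single-source shortest path algorithm.
That algorithm finds a hitting set for hop-bounded shortest paths, computes distances on this set by repeated min-plus squaring, and extends them to all vertices.
A super-source and a check of vertex potentials turn it into a parallel negative cycle test.
The general parametric search theorem turns the test into an algorithm for the optimal ratio.
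Finally, a minimum weight cycle algorithm~\cite{OS17} recovers the cycle.

We keep only the hop-bounded paths and their hitting set.
Our observation is that, unless a short cycle is optimal, the graph on the hitting set is a smaller instance of the \emph{same} problem with the \emph{same} optimum.
We can therefore recurse.
This removes the min-plus squaring, the single-source distances, the potentials, and the separate search for the cycle.
No parallel algorithm is left to simulate, so a direct median argument takes the place of the parametric search theorem.
Correctness is one exchange argument, which needs no rule for breaking ties between paths, and the running time is a geometric series.
The side results of~\cite{BHK17}, on parallel shortest paths, constant treewidth, and dense graphs, are not treated here.

\subparagraph{Prior Work.}
The connection between ratio cycles and negative cycles goes back to Dantzig, Blattner, and Rao~\cite{DBR67} and to Lawler~\cite{Law67}.
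The strongly polynomial results closest to ours are the following, where $\tilde O(\cdot)$ omits polylogarithmic factors:
\begin{itemize}
\item Megiddo's parametric search~\cite{Meg79,Meg83a} solves the problem in time $\tilde O(n^3)$.
\item Bringmann et al.~\cite{BHK17} obtain the bound proved here. Karczmarz, Nadara, and Soko{\l}owski~\cite{KNS25} still report it as the state of the art in 2025.
\item Karczmarz and Sankowski~\cite{KS21} compute all-pairs shortest paths deterministically with work $\tilde O(mn+(n/d)^3)$ and depth $\tilde O(d)$. With parametric search this is a second route to $\tilde O(m^{3/4}n^{3/2})$. It uses a hierarchy of hitting sets in addition to min-plus squaring.
\end{itemize}
Shortest paths with real weights have recently become faster.
There is now a randomized $m^{1+o(1)}$-time algorithm for a single source~\cite{HLLZ26}, and there are truly subcubic algorithms for all pairs (see~\cite{EZ26}).
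These are much heavier tools, and we do not pursue their consequences for ratio cycles.

The ingredients of our reduction are known.
Computing with weights that depend on the unknown optimum is Megiddo's idea~\cite{Meg79,Meg83a}, and Lemma~\ref{lem:select} carries it out by the prune-and-search method of Megiddo~\cite{Meg83b} and Dyer~\cite{Dye84}.
Passing to a small set of vertices that hits long paths is due to Ullman and Yannakakis~\cite{UY91}.
Greedy constructions of such sets appear in~\cite{Kin99,Zwi02,BHK17}, and sequences of ever smaller ones in~\cite{Zwi02,KS21}.
The latter paper also uses them to find a negative cycle with the fewest edges, an extremal choice similar to the one in Lemma~\ref{lem:reduce}.
Our contribution is to combine these ideas into a reduction of the ratio problem to itself and to show that this reduction alone gives the theorem.

\section{Preliminaries}

The input is a directed graph $G=(V,E,c,t)$ with $E\subseteq V\times V$, real costs $c(e)$, and real transit times $t(e)$.
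Loops are allowed.
As usual for this problem, $G$ has a cycle and every cycle has positive total transit time.
We delete isolated vertices, so that $n/2\le m\le n^2$.
Arithmetic operations and comparisons take unit time, and logarithms in running times are taken to be at least~$1$.

A \emph{walk} has at least one edge and may repeat vertices and edges.
A \emph{path} is a walk that repeats no vertex, and its \emph{interior} consists of its vertices other than the two ends.
A \emph{cycle} is a closed walk that repeats no vertex except for returning to its start.
The cost $c(P)$ and transit time $t(P)$ of a walk $P$ are the sums over its edges, counted with multiplicity.
The \emph{ratio} of a closed walk $Z$ is $c(Z)/t(Z)$.

\subsection{Characterization of Optimal Cycles}

Let $\lambda^*$ be the minimum ratio of a cycle of $G$.
The \emph{weight} of a walk $P$ is
\[
w(P)=c(P)-\lambda^* t(P),
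\]
and a closed walk is \emph{tight} if its weight is $0$.
The algorithm knows neither $\lambda^*$ nor the weights.

\begin{observation}\label{obs:tight}
Every closed walk has positive transit time and nonnegative weight.
Hence its ratio is at least $\lambda^*$, with equality exactly if it is tight.
A tight closed walk that is not a cycle contains a tight cycle with fewer edges, and one can be found in linear time.
\end{observation}

\begin{proof}
A cycle $C$ has $t(C)>0$ and $c(C)\ge\lambda^*t(C)$, so $w(C)\ge0$.
Any closed walk splits into cycles: follow it until a vertex first repeats, cut out the resulting cycle, and continue.
Transit times and weights add up over these cycles.
If the weights add up to $0$, then all of the cycles are tight.
\end{proof}

\begin{observation}\label{obs:test}
For any given number $\lambda$, we can test whether $\lambda\le\lambda^*$ in time $O(mn)$.
\end{observation}

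\begin{proof}
We have $\lambda\le\lambda^*$ if and only if no cycle is negative under the edge lengths $c(e)-\lambda t(e)$.
The Bellman-Ford algorithm~\cite{For56,Bel58} decides in time $O(mn)$ whether a graph with real edge lengths has a negative cycle.
\end{proof}

\subsection{Selecting Lightest Walks}

A single test settles many comparisons between unknown weights.

\begin{lemma}\label{lem:select}
Suppose we are given nonempty lists containing $N$ walks in total, each with its cost and transit time.
Then we can find a walk of minimum weight in every list in total time $O((N+mn)\log N)$.
\end{lemma}

\begin{proof}
We work in rounds.
In each round we pair up the walks within every list, leaving at most one walk per list unpaired.
Two walks with equal transit times are compared by their costs.
Every other pair $P,Q$, say with $t(P)<t(Q)$, satisfies
\[
w(Q)\le w(P)\iff r\le\lambda^*,\qquad\text{where}\quad r=\frac{c(Q)-c(P)}{t(Q)-t(P)}.
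\]
We sort these values $r$, if there are any, and test their median $\rho$ by Observation~\ref{obs:test}.
If $\rho\le\lambda^*$, this settles all pairs with $r\le\rho$.
Otherwise it settles all pairs with $r\ge\rho$.
So at least half of all pairs are settled, and from each settled pair we keep only one walk, of minimum weight.

Let $X$ be the number of remaining walks minus the number of lists; we are done when $X=0$.
A list of $\ell$ walks forms between $(\ell-1)/2$ and $\ell-1$ pairs.
Thus a round has between $X/2$ and $X$ pairs and decreases $X$ by at least $X/4$.
It follows that there are $O(\log N)$ rounds and that sorting takes time $O(N\log N)$ in total.
The rest of each round takes time $O(N+mn)$.
\end{proof}

\subsection{Greedy Hitting Sets}

We use the standard greedy algorithm~\cite{Joh74} and include its analysis.

\begin{lemma}\label{lem:hit}
Given at most $n^2$ subsets of $V$, each of size $q\ge1$, we can find in time $O(n^2q)$ a set of at most $1+2(n/q)\ln n$ vertices that intersects all of them.
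\end{lemma}

\begin{proof}
While subsets remain, pick a vertex that lies in the most of them, and delete the subsets containing it.
By averaging, each pick deletes at least a $q/n$ fraction of the remaining subsets.
After $j$ picks at most $n^2e^{-jq/n}$ remain, which is less than $1$ once $j>2(n/q)\ln n$.

For every vertex we store the subsets containing it and a count of those that remain.
Each of the at most $n$ picks scans $n$ counts, and each subset is deleted once, in time $O(q)$.
\end{proof}

\section{Recursive Algorithm for General Graphs}\label{sec:algorithm}

We now prove the theorem of Bringmann, Hansen, and Krinninger.

\begin{theorem}\label{thm:main}
A minimum ratio cycle can be found by a deterministic, strongly polynomial algorithm in time $O(m^{3/4}n^{3/2}\log^2 n)$.
\end{theorem}

Each call of the algorithm computes, from the size of its own input graph $G$, the parameters
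\[
s=m^{1/4}n^{1/2}\qquad\text{and}\qquad h=1+\lceil 8(n/s)\ln n\rceil .
\]
Note that $s\le n$, and that the running time we aim for is $O(s^3\log^2 n)$.
The call then performs five steps.

\begin{enumerate}
\item\label{step:walks}
For all $u,v\in V$, including $u=v$, compute a walk $P(u,v)$ of minimum weight among the walks from $u$ to $v$ with at most $h$ edges, if such a walk exists.
Ties are broken arbitrarily.
\item\label{step:short}
If some $P(v,v)$ is tight, return a tight cycle contained in it.
\item\label{step:hit}
Use Lemma~\ref{lem:hit} to find a set $S\subseteq V$ that intersects the interior of every $P(u,v)$ that is a path with exactly $h$ edges.
\item\label{step:shrink}
Build a graph $G'$ on $S$.
For all $x,y\in S$ such that $P(x,y)$ exists, it has an edge $(x,y)$ with the cost and transit time of $P(x,y)$.
Delete its isolated vertices.
\item\label{step:recurse}
Recursively find a minimum ratio cycle of $G'$.
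\emph{Expand} it to a closed walk of $G$ by replacing every edge $(x,y)$ with $P(x,y)$, and return a tight cycle contained in this walk.
\end{enumerate}

\subsection{Correctness}

A cycle returned in Step~\ref{step:short} is optimal by Observation~\ref{obs:tight}.
The next lemma covers the other case.

\begin{lemma}\label{lem:reduce}
If the call does not return in Step~\ref{step:short}, then $h<n$, and $G'$ is a valid input with minimum ratio $\lambda^*$.
\end{lemma}

\begin{proof}
Let $L$ be the least number of edges of a tight closed walk in $G$.
By Observation~\ref{obs:tight}, every tight closed walk with $L$ edges is a cycle.
If $L\le h$, then $w(P(v,v))\le0$ for any vertex $v$ of such a cycle, so $P(v,v)$ is tight and the call returns in Step~\ref{step:short}.
Hence $h<L\le n$.
In particular $n\ge2$, so $h\ge2$ and the interiors in Step~\ref{step:hit} are nonempty.

Every cycle of $G'$ has the same cost and transit time as its expansion.
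It therefore has positive transit time and ratio at least $\lambda^*$.
It remains to find a cycle of $G'$ whose expansion is tight.

Among the tight cycles of $G$ with $L$ edges, let $C$ be one with the most vertices in $S$.
We claim that every subpath of $C$ with $h$ edges has an interior vertex in $S$.
Suppose that some such subpath, from $u$ to $v$, has none, and replace it by $P(u,v)$.
This increases neither the weight nor the number of edges.
The resulting closed walk $C'$ is thus tight, so it has exactly $L$ edges and is a cycle.
Consequently $P(u,v)$ is a path with exactly $h$ edges, and by Step~\ref{step:hit} it has an interior vertex in $S$.
Then $C'$ has more vertices in $S$ than $C$, a contradiction.

By the claim, $C$ meets $S$.
Let $x_1,\dots,x_k$ be its vertices in $S$ in cyclic order, and put $x_{k+1}=x_1$.
Again by the claim, the part of $C$ from $x_i$ to $x_{i+1}$ has at most $h$ edges.
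So $P(x_i,x_{i+1})$ exists and weighs no more than this part.
Hence $x_1,\dots,x_k$ form a cycle of $G'$ whose expansion has weight at most $w(C)=0$ and is therefore tight.
\end{proof}

Lemma~\ref{lem:halve} below shows that $G'$ has fewer vertices than $G$.
By induction on $n$, the recursive call returns a cycle of ratio $\lambda^*$.
Its expansion is tight, so Step~\ref{step:recurse} returns a minimum ratio cycle of $G$.

\subsection{Running Time}

\begin{lemma}\label{lem:halve}
If the call does not return in Step~\ref{step:short}, then both the number of vertices of $G'$ and its parameter $s'$ are at most $s/2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reduce} we have $n>h>8(n/s)\ln n$ and $n\ge2$, so $s>8\ln2>4$.
Lemma~\ref{lem:hit} with $q=h-1$ gives $|S|\le1+s/4\le s/2$.
Since $G'$ has at most $|S|$ vertices and $|S|^2$ edges, $s'\le|S|$.
\end{proof}

\begin{lemma}\label{lem:time}
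Apart from the recursion, a call takes time $O(s^3\log^2 n)$.
\end{lemma}

\begin{proof}
For Step~\ref{step:walks} we compute, for $i=1,\dots,h$ and all $u,v$, a minimum weight walk $P_i(u,v)$ from $u$ to $v$ with at most $i$ edges, if there is one.
The walk $P_1(u,v)$ is the edge $(u,v)$.
A walk with at most $i+1$ edges is either a single edge or a walk with at most $i$ edges followed by an edge.
So we may choose $P_{i+1}(u,v)$ as a lightest walk in the following list, omitting entries that do not exist:
\begin{itemize}
\item the edge $(u,v)$, and
\item for every edge $(x,v)\in E$, the walk $P_i(u,x)$ followed by $(x,v)$.
\end{itemize}
A walk is stored by its cost, its transit time, its last edge, and a pointer to the preceding walk, so each entry is built in constant time.
The lists for all pairs $u,v$ have at most $m+mn$ entries in total.
One application of Lemma~\ref{lem:select} therefore yields all walks $P_{i+1}(u,v)$ in time $O(mn\log n)$, and Step~\ref{step:walks} takes time $O(hmn\log n)$.

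In Step~\ref{step:short}, let $\lambda$ be the least ratio of a walk $P(v,v)$, if any exists.
As $\lambda\ge\lambda^*$, one test of $\lambda\le\lambda^*$ decides whether some $P(v,v)$ is tight.
Writing out the walks $P(u,v)$, checking which are paths, finding $S$, building $G'$, and extracting the output cycle take time $O(n^2h)=O(hmn)$.

Since $s\le n$, we have $h=O((n/s)\log n)$.
Since $mn^2=s^4$, the total is
\[
O(hmn\log n)=O\bigl(mn^2s^{-1}\log^2 n\bigr)=O(s^3\log^2 n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have seen that the algorithm is correct.
By Lemma~\ref{lem:halve}, the graph at recursion depth $i$ has at most $n$ vertices and parameter at most $s/2^i$.
By Lemma~\ref{lem:time}, the total running time is
\[
O\Bigl(\sum_{i\ge0}(s/2^i)^3\log^2 n\Bigr)=O(s^3\log^2 n)=O(m^{3/4}n^{3/2}\log^2 n).
\]

For strong polynomiality we also check the sizes of the numbers.
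The recursion has depth $O(\log n)$, and each call forms walks with $O(n\log n)$ edges.
So every cost or transit time that occurs is a sum of $2^{O(\log^2 n)}$ input numbers, counted with multiplicity.
Every tested value $\lambda$ is a quotient of two such sums or of two differences of such sums, and a test only forms sums of polynomially many lengths $c(e)-\lambda t(e)$.
On rational input, all of these numbers have polynomial bit length.
\end{proof}

\section{Conclusion}

The $O(m^{3/4}n^{3/2}\log^2 n)$ bound for the minimum ratio cycle follows from one reduction of the problem to itself.
The bound is dominated by the first call, so that is the only place where an improvement is needed.
For instance, a deterministic $\tilde O(mn)$-time reduction to an instance with $\tilde O((mn)^{1/3})$ vertices would, together with Theorem~\ref{thm:main}, achieve deterministically the running time $\tilde O(mn)$ asked for in~\cite{BHK17}.

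\end{document}
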